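\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
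\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\red}{\mathrm{red}}
\numberwithin{equation}{section}

\title[Automorphisms of extremal K\"ahler manifolds]{The automorphism groups of extremal K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the converse of Calabi's structure theorem for the automorphism group of an extremal K\"ahler manifold. Calabi showed that the linear part of this group is graded, with a reductive subgroup in degree zero and the unipotent radical in positive degrees. We show that every complex linear algebraic group with such a grading, connected or not, is the full automorphism group of a rational projective manifold of Picard rank three which carries an extremal Hodge metric. We then determine all the connected complex Lie groups which occur as the identity component of the automorphism group of a compact extremal K\"ahler manifold.
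\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a compact connected complex manifold which carries an extremal K\"ahler metric. We ask which groups can occur as $\Aut(X)$. If no metric is required, then every linear algebraic group is the automorphism group of a projective manifold. This was proved by Florence \cite{Florence}, after Brion \cite{Brion} had realised every connected algebraic group as $\Aut^0(X)$. A canonical metric does impose a restriction. By theorems of Matsushima \cite{Matsushima} and Lichnerowicz \cite{Lichnerowicz}, the linear part of $\Aut^0(X)$ is reductive when the scalar curvature is constant. For an extremal metric, Calabi \cite{Calabi2} proved that the gradient of the scalar curvature grades the Lie algebra of this group, and that all the degrees have the same sign. To our knowledge it has not been known whether this is the only restriction. We prove that it is.

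The first example to keep in mind is the blow-up of $\PP^2$ at a point, on which Calabi constructed extremal metrics \cite{Calabi1}. Its automorphism group is $\C^2\rtimes\GL_2$, and the grading comes from the centre of $\GL_2$. Calabi's theorem excludes the subgroup $\C^2\rtimes\SL_2$ as the automorphism group of any extremal manifold. It also excludes $\C^2\rtimes\C^*$ when $\C^*$ acts with weights of opposite signs, and every non-trivial unipotent group; obstructions of this kind gave Levine \cite{Levine} the first K\"ahler manifolds without extremal metrics. The theorem does not exclude $U\rtimes\C^*$ when $U$ is a unipotent group on whose Lie algebra $\C^*$ acts with positive weights, however complicated $U$ may be. These groups of rank one already contain the main difficulty of the problem.

\subsection*{Positively graded groups}
We state Calabi's condition in algebraic terms. Algebraic groups are defined over $\C$ and need not be connected.

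\begin{definition}\label{Def:graded}
Let $G$ be a linear algebraic group with unipotent radical $U$, and let $\f g$ and $\f u$ be their Lie algebras. We say that $G$ is \emph{positively graded} if there is a one-parameter subgroup $\lambda:\C^*\to G$ whose adjoint action is trivial on $\f g/\f u$ and has only positive weights on $\f u$.
\end{definition}

The condition depends only on the identity component $G^0$. It holds for reductive groups, with $\lambda$ trivial, and for parabolic subgroups of connected reductive groups.

\subsection*{Extremal metrics with prescribed automorphism group}
We begin with linear groups, for which we can prescribe the whole of $\Aut(X)$.

\begin{theorem}\label{Thm:1}
A linear algebraic group $G$ is isomorphic to the automorphism group of a projective manifold admitting an extremal K\"ahler metric if and only if $G$ is positively graded. In that case the manifold can be taken to be the blow-up of a projective space along a Veronese variety and one further point, and the K\"ahler class can be taken to be integral.
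\end{theorem}

In general $\Aut^0(X)$ is an extension of a compact complex torus by a linear algebraic group. Let $G$ be a connected linear algebraic group, let $\Gamma\subset\C^r$ be a lattice of rank $2r\ge0$, and let $\rho$ be a homomorphism from $\Gamma$ to the centre of $G$. We write
\[
G_\rho=(G\times\C^r)\big/\{(\rho(\gamma),\gamma)\mid\gamma\in\Gamma\}.
\]

\begin{theorem}\label{Thm:2}
A connected complex Lie group is isomorphic to $\Aut^0(X)$ for some compact extremal K\"ahler manifold $X$ if and only if it is isomorphic to a group $G_\rho$, where $G$ is positively graded and $\rho(\Gamma)$ is relatively compact.
\end{theorem}

Applying Theorem \ref{Thm:1} to the groups $U\rtimes\C^*$ gives the possible unipotent radicals.

\begin{corollary}
A nilpotent complex Lie algebra is the Lie algebra of the unipotent radical of $\Aut(X)$, for some extremal projective manifold with $\Aut(X)$ linear algebraic, if and only if it has a grading by positive integers.
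\end{corollary}

Many extremal manifolds with non-reductive automorphism group were known before. Projective bundles are one source; see for instance \cite{Calabi1,ACGT,Bronnle,Jubert}. Blow-ups are another. Arezzo--Pacard--Singer \cite{APS} and Sz\'ekelyhidi \cite{Szekelyhidi_blowup} treated points, and Seyyedali--Sz\'ekelyhidi \cite{SS} treated submanifolds. Boucksom--Jonsson--Trusiani \cite{BJT} showed that one may blow up any smooth centre which is invariant under a maximal torus. Such a blow-up can shrink the automorphism group, but it keeps the rank. To lower the rank, the centre has to satisfy a stability condition.

The proof of Theorem \ref{Thm:1} uses the gluing theorems of \cite{APS,Szekelyhidi_blowup,SS} as its only existence results. Blowing up the Veronese variety in $\PP(\Sym^mW)$ gives a manifold with a constant scalar curvature K\"ahler (cscK) metric and automorphism group $\PGL(W)$. Blowing up a further point $[\Phi]$ cuts this group down to the stabiliser of the hypersurface $\Phi=0$. Florence \cite{Florence} also realises groups on blow-ups of projective space. For our blow-up to be extremal, the orbit of $[\Phi]$ should in addition contain a critical point of the norm squared of the moment map. Critical points of this function were studied by Kirwan \cite{Kirwan} and Ness \cite{Ness}, and their stabilisers satisfy the analogue of Calabi's theorem \cite{Wang}. The new step is to produce such a hypersurface with any given positively graded stabiliser.

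The usual way of making a configuration stable is to add generic data, but this destroys the unipotent symmetries. Instead we embed $G$ in a group $H=\SL(V)$, embed $H$ in an orthogonal group, and take
\[
\Phi=q^a\,F^b\,z^c\,y,\qquad a\gg b\gg c\gg1.
\]
The quadric $q$ and the real form $F$ reduce the stability problem from $\SL(W)$ to $H$. The linear form $y$ has stabiliser $G$ in $H$, and may be unstable. The linear form $z$ is stable relative to a maximal torus of $G$, although the whole unipotent radical fixes it; its construction is where we use the positive grading. Since the exponents are on separate scales, each factor only has to control the directions in which the earlier ones have weight zero.

\subsection*{Outlook}
Our examples have very large dimension, and we do not estimate the least dimension in which a given group occurs. We also prescribe only the group, and not the extremal vector field inside its Lie algebra.

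Tian and Zhu \cite{TianZhu} proved the analogue of Calabi's decomposition for K\"ahler--Ricci solitons. Our method needs the freedom to vary the K\"ahler class, so it does not answer the corresponding question.

\begin{question}
Is every positively graded group the automorphism group of a Fano manifold which admits a K\"ahler--Ricci soliton?
\end{question}

\subsection*{Outline}
Section \ref{Sec:preliminaries} collects what we need on extremal metrics, moment maps and blow-ups. In Section \ref{Sec:graded} we show that the condition of Definition \ref{Def:graded} is necessary, and we construct $z$. In Section \ref{Sec:hypersurfaces} we construct $\Phi$. Both theorems are proved in Section \ref{Sec:metrics}.

\section{Preliminaries}\label{Sec:preliminaries}

\subsection{Extremal K\"ahler metrics}
Let $X$ be a compact connected K\"ahler manifold. We denote by $\Aut_{\red}(X)$ the identity component of the kernel of the action of $\Aut^0(X)$ on the Albanese torus. By Fujiki \cite{Fujiki} and Lieberman \cite{Lieberman}, it is a linear algebraic group and $\Aut^0(X)/\Aut_{\red}(X)$ is a compact complex torus. If $X$ is projective, $\Aut_{\red}(X)$ is the largest connected linear algebraic subgroup of $\Aut(X)$.

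A K\"ahler metric is \emph{extremal} if the gradient of its scalar curvature is a real holomorphic vector field.

\begin{theorem}[Calabi \cite{Calabi2}]\label{Thm:Calabi}
Let $\omega$ be an extremal metric on $X$. Let $K$ be the identity component of the group of isometries contained in $\Aut_{\red}(X)$, and let $\f k\subset\f g$ be the Lie algebras of $K\subset\Aut_{\red}(X)$. Then:
\begin{enumerate}[label=(\roman*)]
\item $K$ is a maximal compact subgroup of $\Aut_{\red}(X)$;
\item the Lie algebra of $\Aut^0(X)$ is the vector space direct sum $\f a\oplus\f g$, where $\f a$ is the space of parallel vector fields;
\item a non-zero real multiple $\xi$ of the gradient of the scalar curvature has the following properties: $i\xi$ lies in the centre of $\f k$, and
\[
\f g=(\f k\otimes\C)\oplus\bigoplus_{c>0}\f g_c,
\]
where $\f g_c$ is the $c$-eigenspace of $\ad\xi$.
\end{enumerate}
\end{theorem}

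\subsection{Moment maps and relative stability}\label{Subsec:moment}
Let $W$ be a Hermitian vector space. Let $\f p$ be the space of trace-free Hermitian endomorphisms of $W$, with the inner product $\tr(AA')$. Suppose that $\SL(W)$ acts on a projective manifold $Y$, and that $\omega$ is an $\SU(W)$-invariant K\"ahler form. Since $\SU(W)$ is semisimple, there is a unique equivariant moment map, and it has mean zero. We regard it as a map $\mu:Y\to\f p$ and put $\mu_A=\tr(\mu A)$. We fix the sign and the universal constant as follows: on the space of lines in a unitary representation, with the Fubini--Study form in $c_1(\mathcal O(1))$, we have $\mu_A([v])=\langle Av,v\rangle/|v|^2$.

For $p\in Y$ and $A\in\f p$, the function $t\mapsto\mu_A(e^{tA}p)$ is non-decreasing. Its limit
\[
w_\omega(p,A)=\lim_{t\to+\infty}\mu_A(e^{tA}p)
\]
is the \emph{weight} of $A$ at $p$. It is positively homogeneous in $A$. It is also lower semicontinuous in $A$, being a supremum of continuous functions.

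The weight is linear in the K\"ahler class. More precisely, let $\pi:Y\to Y'$ be an equivariant morphism, and let $\omega'$ and $\omega''$ be invariant K\"ahler forms on $Y'$ and $Y$ such that $[\omega]=s\,\pi^*[\omega']+s'[\omega'']$. Then
\begin{equation}\label{Eq:linear}
w_\omega(p,A)=s\,w_{\omega'}(\pi(p),A)+s'\,w_{\omega''}(p,A).
\end{equation}
Indeed, $\omega-s\pi^*\omega'-s'\omega''=d\alpha$ for an invariant $1$-form $\alpha$. By uniqueness, the corresponding combination of the functions $\mu_A$ is a constant multiple of the contraction of $\alpha$ with the vector field of $iA$. This vanishes at $\lim e^{tA}p$, which exists and is a zero of that vector field, as one sees in an equivariant projective embedding of $Y$.

Suppose that $A$ acts diagonalisably, with real eigenvalues, on a vector space containing $v\ne0$. We write $w(v,A)$ for the largest eigenvalue along whose eigenspace $v$ has a non-zero component. For the Fubini--Study form, this is the weight of $A$ at $[v]$. Since $\Sym W$ is an integral domain, non-zero homogeneous polynomials satisfy
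\begin{equation}\label{Eq:additive}
w(F_1F_2,A)=w(F_1,A)+w(F_2,A).
\end{equation}

\begin{lemma}\label{Lemma:real}
Let $v\neq0$ be a vector in a real representation of a compact group with Lie algebra $\f k$, and let $A\in i\f k$ act on the complexification. Then $w(v,A)\ge0$, with equality if and only if $Av=0$.
\end{lemma}
\begin{proof}
Complex conjugation fixes $v$ and anticommutes with $A$. Hence the set of eigenvalues which occur in $v$ is symmetric about zero.
\end{proof}

We will separate scales by the following elementary form of a familiar principle of geometric invariant theory; compare \cite{Reichstein}.

\begin{lemma}\label{Lemma:scales}
Let $w_1,w_2$ be real-valued, lower semicontinuous, positively homogeneous functions on a Euclidean space. Suppose that $w_1\ge0$, and that $w_2(A)>0$ whenever $A\ne0$ and $w_1(A)=0$. Then $aw_1+w_2$ is positive away from the origin for all $a\gg0$.
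\end{lemma}
\begin{proof}
The subsets $\{aw_1+w_2>0\}$ of the unit sphere, for $a>0$, are open. They increase with $a$ and cover the sphere, which is compact.
\end{proof}

Let $T\subset\SL(W)$ be the complexification of a compact torus in $\SU(W)$, and let $\f t\subset\f p$ be the Hermitian part of its Lie algebra. Put
\begin{equation}\label{Eq:q}
\f q=\{A\in\f p\mid [A,\f t]=0,\ A\perp\f t\}.
\end{equation}

\begin{definition}
A point $p\in Y$ fixed by $T$ is \emph{stable relative to $T$} if $w_\omega(p,A)>0$ for all non-zero $A\in\f q$.
\end{definition}

The next lemma is a relative version of the Kempf--Ness theorem \cite{Mundet,Szekelyhidi_relative}. We recall its proof.

\begin{lemma}\label{Lemma:KN}
If $p$ is stable relative to $T$, then $\mu(gp)\in\f t$ for some $g\in\SL(W)$ which commutes with $T$.
\end{lemma}
\begin{proof}
The centraliser of $T$ in $\SU(W)$ has Lie algebra $i\f t\oplus i\f q$. If $B\in\f t$ generates a one-parameter subgroup of $T$, then $A\mapsto\tr(AB)$ is the derivative of a character of this centraliser. So $i\f q$ is the Lie algebra of a compact connected subgroup $K'$.

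Let $\Psi$ be the Kempf--Ness function of $p$ on $K'\backslash K'^{\C}$, which satisfies
\[
\frac{d}{dt}\Psi(e^{tA}g)=\mu_A(e^{tA}gp)\qquad(A\in\f q).
\]
The exponential map identifies $K'\backslash K'^{\C}$ with $\f q$. By monotonicity and compactness of the unit sphere, there are $t_0,\delta>0$ such that $\mu_A(e^{tA}p)\ge\delta$ for all $t\ge t_0$ and all unit vectors $A\in\f q$. Hence $\Psi$ attains a minimum at some $g\in K'^{\C}$, and there $\mu(gp)\perp\f q$. The point $gp$ is fixed by $T$, so $\mu(gp)\in\f t\oplus\f q$ by equivariance. Thus $\mu(gp)\in\f t$.
\end{proof}

\subsection{Extremal metrics on blow-ups}
We need special cases of two gluing theorems. In both, $(Y,\omega)$ is a compact cscK manifold of complex dimension greater than two, $\pi$ is the blow-down map and $E$ is the exceptional divisor. The moment map $\mu$ is that of the whole group of Hamiltonian isometries. It is normalised to have mean zero, and the Lie algebra is identified with its dual by the $L^2$-product of potentials.

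\begin{theorem}[Seyyedali--Sz\'ekelyhidi \cite{SS}]\label{Thm:SS}
Let $S\subset Y$ be a connected complex submanifold of codimension greater than two with $\int_S\mu\,\omega^{\dim S}=0$. Then $\Bl_SY$ has an extremal metric in the class $\pi^*[\omega]-\varepsilon[E]$ for all sufficiently small $\varepsilon>0$.
\end{theorem}

\begin{theorem}[Arezzo--Pacard--Singer \cite{APS}, Sz\'ekelyhidi \cite{Szekelyhidi_blowup}]\label{Thm:APS}
Let $p\in Y$ be a point at which the vector field $\mu(p)$ vanishes. Then $\Bl_pY$ has an extremal metric in the class $\pi^*[\omega]-\eta[E]$ for all sufficiently small $\eta>0$.
\end{theorem}

\section{Positively graded groups}\label{Sec:graded}

\subsection{The grading defined by an extremal metric}
We first translate Calabi's theorem into the language of Definition \ref{Def:graded}.

\begin{proposition}\label{Prop:necessary}
If $X$ admits an extremal metric, then $\Aut_{\red}(X)$ is positively graded.
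\end{proposition}
\begin{proof}
We use the notation of Theorem \ref{Thm:Calabi}. The subspace $\f g_+=\bigoplus_{c>0}\f g_c$ is an ideal. In a faithful representation, $\xi$ is diagonalisable with real eigenvalues and $\f g_+$ raises them. So $\f g_+$ consists of nilpotent matrices, and is contained in the Lie algebra $\f u$ of the unipotent radical. The Zariski closure of $K$ is reductive and has Lie algebra $\f k\otimes\C$, which therefore meets $\f u$ trivially. Hence $\f g_+=\f u$.

The identity component of the centre of $K$ is a compact torus. It acts trivially on $\f g/\f u$, and its weights on $\f u$ are positive on $\xi$. They remain positive on any rational vector close to $\xi$. A positive multiple of such a vector generates the required one-parameter subgroup.
\end{proof}

\subsection{A stable vector fixed by the unipotent radical}\label{Subsec:z}
From now on $G$ is a positively graded group with unipotent radical $U$.

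\begin{lemma}\label{Lemma:Levi}
There are a reductive subgroup $R$ with $G=U\rtimes R$ and a one-parameter subgroup $\lambda$ of the centre of $R$ which has only positive weights on $\f u$.
\end{lemma}
\begin{proof}
Let $\lambda_0$ be as in Definition \ref{Def:graded}. By Mostow's theorem \cite{Mostow}, we can write $G=U\rtimes R$ with $R$ reductive and containing the image of $\lambda_0$. Since $\lambda_0$ acts trivially on $\f g/\f u$, it is central in $R^0$. Thus it has finitely many conjugates under $R$. They commute with each other, and each has only positive weights on $\f u$. We take $\lambda$ to be their product.
\end{proof}

Fix a closed embedding $G\subset H=\SL(V)$ with $\dim V\ge2$. Choose a maximal compact subgroup $K_R\subset R$ and a $K_R$-invariant Hermitian metric on $V$. Let $T$ be the complexification of a maximal torus of $K_R$, and let $\f t$ be the Hermitian part of its Lie algebra. As $\lambda$ is central in $R$, its generator $B$ lies in $\f t$. Put
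\[
\f q_H=\{A\in i\,\f{su}(V)\mid[A,\f t]=0,\ A\perp\f t\},
\]
where orthogonality refers to the trace form of $V$.

The construction of the following vector is modelled on the description of unstable strata in \cite{Kirwan,Ness}, by points which are semistable for a Levi subgroup after twisting by a character.

\begin{proposition}\label{Prop:z}
There are a representation $W_1$ of $H$ and a non-zero vector $z\in W_1$ such that $G$ preserves the line $\C z$, and $w(z,A)>0$ for all non-zero $A\in\f q_H$.
\end{proposition}
\begin{proof}
Let $V=\bigoplus V_j$ be the decomposition into eigenspaces of $B$, which is orthogonal. Let $\Lambda\subset H$ be the centraliser of $\lambda$. It is the complexification of $K_\Lambda=\Lambda\cap\SU(V)$. Let $U_\lambda\subset H$ be the unipotent group whose Lie algebra is the sum of the eigenspaces of $\ad B$ with positive eigenvalue. Then $U_\lambda\rtimes\Lambda$ is a parabolic subgroup of $H$, and Lemma \ref{Lemma:Levi} gives
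\[
R\subset\Lambda,\qquad U\subset U_\lambda.
\]

Every closed subgroup of a compact Lie group is the stabiliser of a vector in a real representation \cite[Theorem 0.5.2]{Bredon}. So there is a real representation $Z_{\R}$ of $K_\Lambda$ with a vector $z$ whose stabiliser is $K_R$. After adding a trivial summand we may assume that $z\ne0$. The complexification $Z$ is a representation of $\Lambda$, in which $z$ is fixed by $R$.

Consider the character
\[
\chi(g)=\prod_j\det(g|_{V_j})^j
\]
of $\Lambda$. Its derivative is $A\mapsto\tr(AB)$. Choose a maximal torus of $\Lambda$, and a Borel subgroup of $H$ which contains it and lies in $U_\lambda\rtimes\Lambda$. Then $\chi$ vanishes on the coroots of $\Lambda$ and is positive on the remaining positive coroots. For $k\gg0$, the highest weights of the irreducible summands of $Z\otimes\chi^k$ are therefore dominant for $H$. Let $W_1$ be the sum of the irreducible representations of $H$ with these highest weights. The $U_\lambda$-invariants in an irreducible representation of $H$ form the irreducible representation of $\Lambda$ with the same highest weight. Hence
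\[
W_1^{U_\lambda}\cong Z\otimes\chi^k,
\]
and we regard $z$ as a vector of $W_1$. It is fixed by $U$, and $R$ acts on it through $\chi^k$. So $G$ preserves $\C z$.

Let $A\in\f q_H$. Since $B\in\f t$, we have $iA\in\operatorname{Lie}K_\Lambda$ and $\tr(AB)=0$. Thus $w(z,A)$ has the same value in $W_1$ as in $Z$. By Lemma \ref{Lemma:real} it is positive unless $iA\in\operatorname{Lie}K_R$. In that case $A\in\f t$, because $iA$ commutes with a maximal torus of $K_R$. Since $A\perp\f t$, this forces $A=0$.
\end{proof}

The stabiliser of $\C z$ contains $U_\lambda$, so it is usually larger than $G$. By Chevalley's theorem \cite[Theorem 5.1]{Borel}, we can also fix a representation $W_2$ of $H$ and a non-zero vector $y\in W_2$ with
\begin{equation}\label{Eq:y}
\{h\in H\mid hy\in\C y\}=G.
\end{equation}
We will need nothing about the weights of $y$.

\section{Hypersurfaces with prescribed stabiliser}\label{Sec:hypersurfaces}
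In this section we encode $H$, $z$ and $y$ in one homogeneous polynomial. For a non-zero homogeneous $F\in\Sym W$, we write $\Stab[F]$ for the stabiliser of the line $\C F$ in $\PGL(W)$.

\begin{lemma}\label{Lemma:product}
If $a>\deg F_2$, then $\Stab[F_1^aF_2]=\Stab[F_1]\cap\Stab[F_2]$.
\end{lemma}
\begin{proof}
Suppose that an irreducible polynomial has multiplicity $e_i$ in $F_i$. Its multiplicity in $F_1^aF_2$ is $ae_1+e_2$, and $0\le e_2<a$. Division with remainder therefore recovers the divisors of $F_1$ and $F_2$ from that of the product.
\end{proof}

\subsection{Reduction to the group $H$}
Let $W_0$ be the real vector space underlying $V\oplus W_1\oplus W_2$, with an $\SU(V)$-invariant Euclidean structure. Then $H$ acts faithfully and orthogonally on $W_0\otimes\C$, with determinant one. Let $M=\End(W_0)\otimes\C$, with the quadratic form $\tr(x^tx)$, and let $H$ act on $M$ by left multiplication. Finally, put
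\[
W=\C e\oplus M,
\]
where $e$ is a unit vector which is orthogonal to $M$ and fixed by $H$.

The space $W$ is the complexification of the Euclidean space $W_{\R}=\R e\oplus\End(W_0)$. In particular it has a Hermitian metric, and $\SU(V)\subset\mathrm{SO}(W_{\R})\subset\SU(W)$. Since $H$ fixes $e$, it embeds in $\PGL(W)$, and we identify it with its image. The representation $M$ contains copies of $W_1$ and $W_2$, so we regard $z$ and $y$ as elements of $W=\Sym^1W$. Let $q\in\Sym^2W$ be the sum of the squares of an orthonormal basis of $W_{\R}$.

\begin{lemma}\label{Lemma:F}
There is a non-zero homogeneous $F\in\Sym W_{\R}$ such that
\[
\Stab[q]\cap\Stab[F]=H.
\]
\end{lemma}
\begin{proof}
The algebra $(\Sym M)^H$ is the complexification of the algebra of real $\SU(V)$-invariants. So it has non-zero real homogeneous generators $f_1,\dots,f_s$, of positive degrees $d_1,\dots,d_s$. Put $g_j=e^{d_j}+f_j$. By Lemma \ref{Lemma:product}, some product $F$ of powers of $e,g_1,\dots,g_s$ satisfies
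\[
\Stab[F]=\Stab[e]\cap\Stab[g_1]\cap\dots\cap\Stab[g_s].
\]
Clearly $H\subset\Stab[q]\cap\Stab[F]$.

Conversely, represent an element of this intersection by $\sigma\in\GL(W)$ with $\sigma e=e$. Then $\sigma$ preserves the quadratic form up to scale, and the scale is one since $e$ is a unit vector. So $\sigma$ restricts to an orthogonal transformation of $M$. As $e^{d_j}+\sigma f_j$ is proportional to $g_j$, we have $\sigma f_j=f_j$. Identifying $M$ with its dual, we see that $\sigma$ preserves every $H$-invariant polynomial function on $M$.

For a symmetric matrix $C$, the function $\tr(x^txC)$ is $H$-invariant. It is the quadratic form of the symmetric operator $x\mapsto xC$, so $\sigma$ commutes with this operator. Symmetric matrices generate the matrix algebra. Hence $\sigma(x)=hx$, where $h=\sigma(1)$. All invariants take the same value at $h$ and at $1$. In particular $\det h=1$, so the orbits $H\cdot h$ and $H\cdot1$ are both closed in $M$. Invariants separate closed orbits, and therefore $h\in H$.
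\end{proof}

\subsection{Relative stability of the product}
We keep the torus $T$ of \S\ref{Subsec:z}, and now view it as a subgroup of $\SL(W)$.

\begin{theorem}\label{Thm:hypersurface}
There are positive integers $a,b,c$ such that $\Phi=q^aF^bz^cy$ satisfies $\Stab[\Phi]=G$, and $[\Phi]$ is stable relative to $T$ for the Fubini--Study form.
\end{theorem}
\begin{proof}
Let $\f q$ be as in \eqref{Eq:q} and put $\f q_O=\f q\cap i\,\f{so}(W_{\R})$. Since $\f{sl}(V)$ is simple, the trace form of $W$ restricts on it to a positive multiple of the trace form of $V$. Thus $\f q\cap\f{sl}(V)=\f q_H$, and
\[
\f q_H\subset\f q_O\subset\f q.
\]
We choose $c$, $b$ and $a$ in this order, so as to make the weight positive on each of these spaces in turn.

On $\f q_H\setminus\{0\}$ the weight of $z$ is positive, by Proposition \ref{Prop:z}. By \eqref{Eq:additive} and Lemma \ref{Lemma:scales}, there is $c>1$ such that the weight of $z^cy$ is positive there too.

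Let $A\in\f q_O$. Since $F$ is real, Lemma \ref{Lemma:real} gives $w(F,A)\ge0$, with equality only if $AF=0$. In that case $e^{tA}$ fixes both $q$ and $F$, so $A\in\f q_H$ by Lemma \ref{Lemma:F}. Hence Lemma \ref{Lemma:scales} gives $b>\deg(z^cy)$ such that the weight of $F^bz^cy$ is positive on $\f q_O\setminus\{0\}$.

Finally let $A\in\f q$. In an orthonormal basis of $W_{\R}$, the tensor $q$ is the identity matrix and $Aq$ is the matrix $A+A^t$. So $\langle Aq,q\rangle=2\tr A=0$. This says that an average, with positive coefficients, of the eigenvalues occurring in $q$ is zero. Therefore $w(q,A)\ge0$, and equality holds only if $Aq=0$, that is, if $A\in\f q_O$. A third application of Lemma \ref{Lemma:scales} gives $a>\deg(F^bz^cy)$ such that the weight of $\Phi$ is positive on $\f q\setminus\{0\}$.

By Lemma \ref{Lemma:product}, our choice of exponents also ensures that
\[
\Stab[\Phi]=\Stab[q]\cap\Stab[F]\cap\Stab[z]\cap\Stab[y].
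\]
This group is $G$, by Lemma \ref{Lemma:F}, Proposition \ref{Prop:z} and \eqref{Eq:y}. In particular $T$ fixes $[\Phi]$.
\end{proof}

\section{Extremal metrics on the blow-up}\label{Sec:metrics}
Let $n=\dim W$ and $m=\deg\Phi$, and write $\PP^N=\PP(\Sym^mW)$. Since $n,m\ge3$, we have $N>2n$. Let $S\cong\PP^{n-1}$ be the Veronese variety of $m$-th powers. The point $p=[\Phi]$ does not lie on $S$, because the irreducible quadric $q$ divides $\Phi$. Put
\[
Y=\Bl_S\PP^N,\qquad X=\Bl_pY.
\]
We denote by $L$ the pull-back of the hyperplane class, and by $E_S$ and $E_p$ the exceptional divisors.

\subsection{The automorphism group}
Automorphisms descend to $\PP^N$ because the centres have small dimension; see \cite{BayraktarCantat} for general results of this type.

\begin{lemma}\label{Lemma:aut}
We have $\Aut(Y)=\PGL(W)$ and $\Aut(X)=G$.
\end{lemma}
\begin{proof}
Let $\pi$ be the blow-down map from $X$, or from $Y$, to $\PP^N$. Its fibres of positive dimension are projective spaces of dimension at least $N-n$. Let $\sigma$ be an automorphism and let $D$ be an exceptional divisor. Either $\sigma(D)$ is exceptional, or its image in $\PP^N$ is a hypersurface, which must meet $S$. In both cases there are positive-dimensional fibres $P\subset D$ and $P'$ of $\pi$ such that $\sigma(P)$ meets $P'$. Their intersection has dimension at least $2(N-n)-N>0$. So $\pi\circ\sigma$ contracts a curve in $P$. All curves in the fibres of $D$ are numerically proportional, and hence $\pi\circ\sigma$ contracts every fibre of $D$.

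By the rigidity lemma, $\sigma$ descends to $\PP^N$, and so does $\sigma^{-1}$. Thus $\sigma$ is induced by a projective transformation which preserves the centre of the blow-up. As $S$ is irreducible and spans $\PP^N$, the projective transformations preserving $S$ form the group $\Aut(S)=\PGL(W)$. Those which also fix $p$ form $G$, by Theorem \ref{Thm:hypersurface}. Conversely, these groups act on $Y$ and $X$ respectively.
\end{proof}

\subsection{Extremal metrics in the case of a linear automorphism group}
\begin{proof}[Proof of Theorem \ref{Thm:1}]
If the automorphism group of an extremal projective manifold is linear algebraic, then its identity component is $\Aut_{\red}$. It is therefore positively graded by Proposition \ref{Prop:necessary}. For the converse, by Lemma \ref{Lemma:aut} it remains to construct an extremal metric in a rational class on $X$.

We first treat $Y$. Give $\PP^N$ the $\SU(W)$-invariant Fubini--Study metric. The integral over $S$ of the moment map of $\SU(N+1)$ is a trace-free Hermitian endomorphism of $\Sym^mW$ which commutes with $\SU(W)$. It vanishes by Schur's lemma. By Theorem \ref{Thm:SS}, there is $\varepsilon_0>0$ such that $Y$ has an extremal metric
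\[
\omega_\varepsilon\in L-\varepsilon[E_S]\qquad\text{for all }0<\varepsilon\le\varepsilon_0.
\]
Now $\Aut(Y)=\PGL(W)$. By Theorem \ref{Thm:Calabi}(i), after pulling back by an automorphism we may assume that the group of Hamiltonian isometries of $\omega_\varepsilon$ is $\mathrm{PU}(W)$. Its Lie algebra has trivial centre, so $\omega_\varepsilon$ is cscK by Theorem \ref{Thm:Calabi}(iii).

Next we check that $p$ remains stable on $Y$. For $\theta=\varepsilon/\varepsilon_0$ we have $[\omega_\varepsilon]=(1-\theta)L+\theta[\omega_{\varepsilon_0}]$, so \eqref{Eq:linear} gives
\[
w_{\omega_\varepsilon}(p,A)=(1-\theta)\,w(\Phi,A)+\theta\,w_{\omega_{\varepsilon_0}}(p,A).
\]
By Theorem \ref{Thm:hypersurface} and Lemma \ref{Lemma:scales}, this is positive on $\f q\setminus\{0\}$ when $\theta$ is small. Fix a rational $\varepsilon$ for which this holds, and let $\mu$ be the moment map of $\omega_\varepsilon$. Lemma \ref{Lemma:KN} gives $g\in\SL(W)$, commuting with $T$, such that $\mu(gp)\in\f t$.

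Since $\f{su}(W)$ is simple, the $L^2$-product of potentials is a multiple of the trace form. So $\mu$ agrees, up to a constant factor, with the moment map of Theorem \ref{Thm:APS}. The torus $T$ fixes $gp$, and hence the vector field $\mu(gp)$ vanishes at $gp$. Theorem \ref{Thm:APS} now gives extremal metrics on $\Bl_{gp}Y$, which $g$ identifies with $X$. They lie in the classes
\[
L-\varepsilon[E_S]-\eta[E_p]\qquad\text{for }0<\eta\ll1.
\]
We choose $\eta$ rational and rescale to obtain an integral class.
\end{proof}

\subsection{Extremal metrics in the presence of parallel vector fields}
\begin{proof}[Proof of Theorem \ref{Thm:2}]
Let $X'$ be a compact extremal K\"ahler manifold. The group $G=\Aut_{\red}(X')$ is positively graded by Proposition \ref{Prop:necessary}. Let $\f a$ be the complex vector space of parallel vector fields. If $v\in\f a$, then $\exp(tv)$ is an isometry for every $t\in\C$. So $t\mapsto\Ad(\exp tv)$ is a bounded entire function, and is constant. Thus $\f a$ is central. By Theorem \ref{Thm:Calabi}(ii), the map
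\[
G\times\f a\longrightarrow\Aut^0(X'),\qquad(g,v)\longmapsto g\exp(v),
\]
is a surjective homomorphism. Let $\Gamma$ be the kernel of the covering map from $\f a$ to the compact torus $\Aut^0(X')/G$. It is a lattice of full rank. The kernel of the homomorphism above consists of the pairs $(\rho(\gamma),\gamma)$ with $\gamma\in\Gamma$, where $\rho(\gamma)=\exp(-\gamma)$. The elements $\rho(\gamma)$ are central in $G$, and they form a relatively compact subgroup because they are isometries. Hence $\Aut^0(X')\cong G_\rho$ has the stated form.

Conversely, let $G$ and $\rho$ be as in the theorem. Theorem \ref{Thm:1} gives an extremal manifold $(X,\omega)$ with $\Aut(X)=G$. The closure of $\rho(\Gamma)$ is compact and central, so it lies in every maximal compact subgroup of $G$. By Theorem \ref{Thm:Calabi}(i) it preserves $\omega$. Therefore the product of $\omega$ with a flat metric descends to an extremal metric on the compact manifold
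\[
X'=(X\times\C^r)/\Gamma,\qquad\gamma\cdot(x,u)=(\rho(\gamma)x,\,u+\gamma).
\]
The group $G\times\C^r$ acts on $X'$, and the kernel of the action is the group of deck transformations. So $G_\rho$ injects into $\Aut^0(X')$. A holomorphic vector field on $X'$ lifts to one on $X\times\C^r$, which is the same as a holomorphic map $\C^r\to\f g\oplus\C^r$. As $\rho(\Gamma)$ is central, this map is $\Gamma$-periodic, and hence constant. We conclude that $\Aut^0(X')=G_\rho$.
\end{proof}

\end{document}
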